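# Canonical QPMC foliations under curvature bounds: arbitrary fibres, collapse, and sharp regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagacé and Lynch proved that a metric $C^{2,\gamma}$-close to the standard metric on $\mathbb R^k\times S^m$ has a foliation by spheres with quasi-parallel mean curvature (QPMC), unique among $C^{3,\gamma}$-small graphs. We prove that $C^2$-closeness suffices, that the sphere can be replaced by any closed connected Riemannian manifold, and that uniqueness needs only a bound on the slope. The result fails for $C^{1,\alpha}$-closeness, for every $\alpha<1$. Our constants do not depend on volume or injectivity radius. In particular, a manifold that collapses with bounded curvature to a manifold of bounded geometry has a canonical QPMC fibration.

## 1. Introduction

Throughout, $n=k+m$ with $k,m\ge1$, and metrics and submanifolds are smooth. Let $\Sigma^m$ be a closed, possibly immersed, submanifold of $(M^n,g)$, with second fundamental form $A$ and mean curvature vector $H$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the normal Laplacian $-\Delta^\perp$. Let $E$ be the span of the eigensections with eigenvalue less than $\lambda_{k+1}$, and let $Q$ be the $L^2$-projection onto $E$. Following [LL], $\Sigma$ has *QPMC* if $H\in E$. For connected two-sided hypersurfaces this means constant mean curvature.

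### Previous results

Hamilton [Ha] constructed the constant mean curvature foliation of a neck, which is the case $k=1$. Lagacé and Lynch [LL, Theorem 1.2] treated all $k$. They showed that if $\ell\ge3$ and $g$ is $C^{\ell-1,\gamma}$-close to the standard metric on $\mathbb R^k\times S^m$, then there is a unique foliation by QPMC spheres that are $C^{\ell,\gamma}$-close to slices. They also glued these foliations over almost cylindrical regions [LL, Theorem 1.6]. There, uniqueness holds among spheres of bounded diameter with $A$, $\nabla A$ and $\nabla^2A$ small. These are the strongest results on QPMC foliations that I know of.

Collapsed manifolds of bounded curvature have fibrations constructed by Fukaya [Fu] and Cheeger–Fukaya–Gromov [CFG]. Those constructions involve auxiliary choices.

### New results

Let $(F^m,g_F)$ be any closed connected Riemannian manifold, and let $g_0=dz^2+g_F$ on $\mathbb R^k\times F$.

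**Theorem 1.** *There are $\varepsilon_*,\delta_*,C>0$, depending only on $n$ and on upper bounds for $\operatorname{diam}F$ and $|\sec_F|$, with the following property. If $\|g-g_0\|_{C^2}\le\varepsilon_*$, then the QPMC graphs of maps $u:F\to\mathbb R^k$ with $|du|\le\delta_*$ are exactly the leaves of a smooth foliation of $\mathbb R^k\times F$. They satisfy $|du|\le C\|g-g_0\|_{C^1}$.*

*If also $\|g-g_0\|_{C^{\ell-1,\gamma}}\le1$ for some $\ell\ge2$ and $\gamma\in(0,1)$, and $\bar u$ is the mean of $u$, then*
$$\|u-\bar u\|_{C^{\ell,\gamma}}\le C(F,k,\ell,\gamma)\,\|g-g_0\|_{C^{\ell-1,\gamma}}.$$

This contains [LL, Theorem 1.2]. Even for the round sphere it has a weaker hypothesis and a larger uniqueness class. The $C^2$ hypothesis cannot be weakened to $C^{1,\alpha}$ for any $\alpha<1$.

**Theorem 2.** *For every $F$ and $k$ there are $\delta'>0$ and metrics $g_j$ with the following properties. They equal $g_0$ outside a fixed compact set, are bounded in $C^2$, and converge to $g_0$ in $C^{1,\alpha}$ for every $\alpha<1$. No $g_j$ admits even a continuous foliation by QPMC graphs with $|du|\le\delta'$.*

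The slope restriction in Theorem 1 cannot be dropped either; see §7.

Theorem 1 follows from a result that needs no model space. Write $B_r$ for the ball about $0$ in $\mathbb R^k$ and $\bar\nabla$ for the connection of $g$. Diameters of submanifolds are intrinsic.

**Definition.** An *$(\varepsilon,K)$-chart* is a smooth proper map $\pi:\Omega\to B_4$, with $\Omega\subset M$ open, such that $F_0=\pi^{-1}(0)$ is nonempty and connected, $\operatorname{diam}F_0\le1$, and, with $Z_a=\bar\nabla\pi^a$,
$$|\mathrm{Rm}|\le K,\qquad |\langle Z_a,Z_b\rangle-\delta_{ab}|\le\varepsilon,\qquad |\bar\nabla^2\pi^a|\le\varepsilon\qquad\text{on }\Omega.$$
Its *mixed curvature* is the symmetric matrix
$$\mathcal R_{ab}=\sum_i\langle R(Z_a,e_i)e_i,Z_b\rangle,$$
where $(e_i)$ is an orthonormal basis of $\ker d\pi$. The *slope* of $\Sigma\subset\Omega$ is $\sup_\Sigma|d(\pi|_\Sigma)|$.

**Theorem 3 (main theorem).** *Given $n$, $K$ and $D\ge2$, there are $\varepsilon_0,\delta,C>0$ such that the following holds for every $(\varepsilon,K)$-chart with $\varepsilon\le\varepsilon_0$ and $|\mathcal R|\le\varepsilon_0$.*

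*(a) There is a diffeomorphism from $B_2\times F_0$ onto an open subset of $\Omega$ containing $\pi^{-1}(B_1)$, such that the image $\Sigma_z$ of each $\{z\}\times F_0$ has QPMC. Each $\Sigma_z$ is isotopic to $F_0$, has diameter at most $2$, and satisfies*
$$|\pi-z|+|d(\pi|_{\Sigma_z})|+|H|\le C\varepsilon,\qquad |A|\le C\sqrt\varepsilon.$$

*(b) Every closed connected QPMC submanifold $\Sigma^m\subset\Omega$ that meets $\pi^{-1}(B_1)$, has diameter at most $D$, and has slope less than $\delta$ is one of the $\Sigma_z$.*

These local foliations glue, even when the scales of the charts are not comparable. Given constants $\varepsilon_1,\delta_1$, we use two terms.

- A point $x$ is *regular at scale $r$* if $(M,r^{-2}g)$ has an $(\varepsilon_1,K)$-chart with $|\mathcal R|\le\varepsilon_1$ and $|\pi(x)|<1/2$.
- A closed connected $\Sigma^m$ is *$r$-small* if $\operatorname{diam}\Sigma\le2r$ and $\operatorname{diam}\Sigma\cdot\sup|A|\le\delta_1$.

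**Theorem 4.** *There are $\varepsilon_1,\delta_1>0$, depending only on $n$ and $K$, such that exactly one $r$-small QPMC submanifold passes through each point that is regular at scale $r$. Any two of these submanifolds, for any points and scales, are equal or disjoint. Their union is open, and they are the fibres of a smooth proper submersion from this union onto a $k$-manifold. Every isometry of $M$ permutes them.*

Regularity can be checked without a chart.

**Corollary 5.** *Let $M^n$ be complete.*

*(a) There is $\eta=\eta(n,K)>0$ such that $x$ is regular at scale $1$ whenever the following hold on $B(x,1/\eta)$:*

- *$|\mathrm{Rm}|\le K$ and $\mathrm{Ric}\ge-\eta$;*
- *the ball is $\eta$-close, in the pointed Gromov–Hausdorff sense, to a ball of the same radius in $\mathbb R^k\times X$, for some metric space $X$ of diameter at most $1/2$;*
- *either $|\bar\nabla\mathrm{Rm}|\le K$ or $|\mathrm{Rm}|\le\eta$.*

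*(b) There are $d_0,\Lambda>0$, depending only on $n$, with the following property (take $K=1$ in Theorem 4). Suppose $|\sec_M|\le1$ and $d_{GH}(M,N)<d\le d_0$, where $N^k$ is complete with $|\sec_N|\le1$ and $\operatorname{inj}N\ge1$. Then the $\Lambda d$-small QPMC submanifolds of dimension $n-k$ are the fibres of a smooth fibration of $M$. They are infranilmanifolds, and every isometry of $M$ permutes them.*

### Method

The proof in [LL] applies the implicit function theorem at one fixed metric. We use a continuity method, as is common for constant mean curvature foliations (see for example [NT]). There are three main points.

1. Under a slope bound, the QPMC equation itself forces $H$ to be small (Proposition 8).
2. The weak linearised equation, including the variation of $Q$, can be estimated without derivatives of curvature (§4).
3. All estimates use probability measures and survive collapse (§2). Here we borrow from collapsing theory [Gr, Fu] the device of lifting by the exponential map.

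## 2. Uniform analysis on graphs

In §§2–5 we fix an $(\varepsilon,K)$-chart and put
$$p=3n.$$
Unless stated otherwise, the positive constants $C,c$ and those in $O(\cdot)$ depend only on $n,K,D$. We choose $\delta$ small and then $\varepsilon\ll\delta$. No smallness of $\mathcal R$ is assumed before §5.

### 2.1 Graphs

Let $\tilde\partial_a$ be the lift of $\partial_{z^a}$ orthogonal to $\ker d\pi$. Then $|\bar\nabla\tilde\partial_a|\le C\varepsilon$. Let $\Theta(z,x)$ be the time-one flow of $z^a\tilde\partial_a$ starting at $x\in F_0$. By properness, $\Theta:B_4\times F_0\to\Omega$ is a diffeomorphism, and $\pi\Theta(z,x)=z$.

We have $d\Theta(\zeta,v)=J(1)$, where $J(0)=v$ and $\bar\nabla_sJ=\zeta^a\tilde\partial_a+z^a\bar\nabla_J\tilde\partial_a$ along the flow line. Gronwall's inequality gives
$$\Theta^*g=(1+O(\varepsilon))(dz^2+g_{F_0})\tag{1}$$
as quadratic forms.

In §§2–5, $F$ denotes $F_0$ or any finite connected Riemannian cover of $F_0$ of diameter at most $2D$. A *graph* $\Sigma$ is an immersion $F\ni x\mapsto\Theta(u(x),x)$ of slope less than $\delta$, where $u:F\to B_3$. Its *centre* is the $g_F$-mean of $u$. By (1), its induced metric is
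$$h=(1+O(\varepsilon+|du|^2))\,g_F.$$
Integrals, norms $\|\cdot\|_q$ and means $\bar f$ on $\Sigma$ refer to the volume measure of $h$, **normalised to have mass one**.

The Gauss equation gives $|\sec_F|\le C$. By Bishop–Gromov, the measure is uniformly doubling, and balls of radius $s\le1$ have measure at least $cs^m$. Together with Buser's Poincaré inequality [Bu], this gives the following standard inequalities [HK, Theorem 5.1]. They pass from $g_F$ to the comparable metric $h$:
$$\|f-\bar f\|_r\le C\|df\|_q\qquad\left(1\le q\le r<\infty,\quad \tfrac1q-\tfrac1r\le\tfrac1n\right),\tag{2}$$
$$|f(x)-f(y)|\le C\,d(x,y)^{1-m/q}\|df\|_q\qquad(q>m).\tag{3}$$
We use only finitely many exponents.

### 2.2 Local parametrisations

We need the following form of the harmonic coordinate theorem [JK, HH].

**(H)** *Suppose $B(x,1/2)$ is relatively compact and $|\mathrm{Rm}|\le K$ on it. Then there is a local diffeomorphism $\Xi_x$ from a Euclidean ball of radius $r(n,K)>0$ into $M$, with $\Xi_x(0)=x$, such that $\Xi_x^*g$ is Euclidean at $0$ and is bounded in $C^{1,1/2}$ by $C(n,K)$. If also $|\bar\nabla\mathrm{Rm}|\le K$, the bound holds in $C^{2,1/2}$.*

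One obtains (H) by applying that theorem to $\exp_x^*g$, whose injectivity radius near the origin is bounded below. The map $\Xi_x$ need not be injective.

For $x$ in a graph $\Sigma$, rotate $\Xi_x$ so that $\mathbb R^m\times\{0\}$ is $\ker d\pi$ at the origin. The Euclidean Hessian of $\pi\circ\Xi_x$ is bounded. So, within distance $2\rho$ of the origin, the tangent planes of the lift of $\Sigma$ make an angle $O(\rho+\delta)$ with $\mathbb R^m$.

For small $\rho$, the sheet through the origin is therefore the graph of a map $v:\mathbb D_\rho\to\mathbb R^k$, where $\mathbb D_\rho$ is the ball in $\mathbb R^m$. It satisfies $|Dv|\le C(\rho+\delta)$. The formula for the second fundamental form of a graph gives $|D^2v|\le C(1+|A|)$.

We obtain a local diffeomorphism $\psi_x:\mathbb D_\rho\to\Sigma$ with $\psi_x(0)=x$, in which
$$|h_{ij}-\delta_{ij}|\le\tau,\qquad |\partial h_{ij}|\le C(1+|A|).\tag{4}$$
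Here $\tau=\tau(n)$ is a small constant, and $\rho$ and $\delta$ are chosen after $\tau$.

**Lemma 6.** *Suppose $f_1,f_2\ge0$ satisfy*
$$\int_{\mathbb D_{\rho/8}}f_1\circ\psi_x\le\int_{\mathbb D_{\rho/4}}f_2\circ\psi_x\qquad\text{for every }x\in\Sigma.$$
*Then $\int_\Sigma f_1\le C(n)\int_\Sigma f_2$.*

*Proof.* Let $e_x$ be the exponential map of $g_F$ on $\mathbb D_\rho\subset T_xF$. For small $\rho$, both $e_x$ and $\psi_x$ are local diffeomorphisms into $(\Sigma,h)$ that distort lengths by a factor of at most $1.1$.

Lifting radial segments gives maps $\alpha,\beta:\mathbb D_{\rho/2}\to\mathbb D_\rho$ fixing $0$, with $\psi_x\alpha=e_x$ and $e_x\beta=\psi_x$. They distort lengths by a factor of at most $2$. Uniqueness of lifts gives $\alpha\beta=\beta\alpha=\mathrm{id}$ on $\mathbb D_{\rho/4}$, so both maps are injective there. Changing variables,
$$\int_{\mathbb D_{\rho/16}}f_1\circ e_x\le4^m\int_{\mathbb D_{\rho/2}}f_2\circ e_x.$$
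Now integrate over $x\in(F,g_F)$. The geodesic flow preserves Liouville measure, so
$$\int_F\int_{\mathbb D_s}f\circ e_x=|\mathbb D_s|\int_Ff.$$
The claim follows because $h$ and $g_F$ are comparable. ∎

**Lemma 7.** *Let $f$ be a smooth function on a graph.*

*(a) If $\Delta f=\operatorname{div}X+G$ weakly and $q\in\{p/2,p\}$, then $\|df\|_q\le C(\|X\|_q+\|G\|_n)$.*

*(b) If $q\in\{2,p\}$, then $\|\nabla^2f\|_q\le C\big(\|\Delta f\|_q+\|(1+|A|)\,df\|_q\big)$.*

*Proof.* We use the interior Calderón–Zygmund estimates for the Euclidean Laplacian $\Delta_0$:
$$\|Df\|_{L^q(\mathbb D_s)}\le C(n)\big(\|X'\|_{L^q(\mathbb D_{2s})}+s^{-1}\|f\|_{L^q(\mathbb D_{2s})}\big)\quad\text{if }\Delta_0f=\operatorname{div}_0X',$$
$$\|D^2f\|_{L^q(\mathbb D_s)}\le C(n)\big(\|\Delta_0f\|_{L^q(\mathbb D_{2s})}+s^{-1}\|Df\|_{L^q(\mathbb D_{2s})}\big).$$
We take $s=\rho/8$ in each parametrisation $\psi_x$.

(a) The function $G$ has mean zero. By (2), $|\int G\phi|\le C\|G\|_n\|d\phi\|_1$ for all smooth $\phi$. By Hahn–Banach, $G$ is the divergence of a vector field bounded by $C\|G\|_n$. So we may assume $G=0$, and also $\bar f=0$.

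By (4), the first estimate applies with $|X'|\le C(n)(|X|+\tau|df|)$. Take $q$-th powers, apply Lemma 6, and absorb the term containing $\tau$. This gives
$$\|df\|_q\le C(\|X\|_q+\|f\|_q).$$
Testing the equation with $f$ gives $\|f\|_2\le C\|X\|_2$. By (3) and interpolation,
$$\|f\|_q\le C\|df\|_q^{1-2/q}\|X\|_2^{2/q}.$$
Young's inequality proves (a).

(b) By (4),
$$|\Delta_0f|\le|\Delta f|+C(n)\tau|\nabla^2f|+C(1+|A|)|df|,\qquad |\nabla^2f-D^2f|\le C(1+|A|)|df|.$$
Apply the second estimate and Lemma 6, and absorb as before. ∎

## 3. A priori estimates

On a graph, split $Z_a=T_a+N_a$ into tangential and normal parts, so that $T_a=\nabla u^a$. Then $\langle N_a,N_b\rangle=\delta_{ab}+O(\varepsilon+|du|^2)$, and
$$\nabla^2u^a=\bar\nabla^2\pi^a|_{T\Sigma}+\langle A,N_a\rangle,\qquad \nabla_i^\perp N_a=(\bar\nabla_iZ_a)^\perp-A(e_i,T_a).\tag{5}$$
Let $(\nu_a)$ be the Gram–Schmidt orthonormalisation of $(N_a)$. We use it to identify normal fields with $\mathbb R^k$-valued functions. Then $\nabla^\perp=d+\omega$, and
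$$|\omega|+|\nabla^\perp N|\le C(\varepsilon+\delta|A|).\tag{6}$$

For $t\in[0,1]$, call a graph a *solution* if
$$(1-t)\Delta u+t\,d\pi(H)=d\pi(W)\quad\text{for some }W\in E.\tag{7}$$
For $t=1$ this is the QPMC condition, because $d\pi$ is injective on normal vectors. By (5), equation (7) is equivalent to
$$\Delta u=d\pi(W)+t\operatorname{tr}_\Sigma\bar\nabla^2\pi.\tag{8}$$

The next proposition assumes neither a spectral gap nor a curvature bound on $\Sigma$.

**Proposition 8.** *Every solution satisfies $\lambda_k\le C\varepsilon^2$ and*
$$\|du\|_\infty+\|W\|_\infty+\|H\|_\infty+\|A\|_p+\|\omega\|_p\le C\varepsilon.$$

*Proof.* Let $q\in\{2,p\}$. We have $\|du\|_q\le C\|\Delta u\|_q$, by (2) if $q=2$ and by Lemma 7(a) if $q=p$. By (5), $|A|\le C(|\nabla^2u|+\varepsilon)$. Apply Lemma 7(b) to $u$ and absorb the term $C\delta\|A\|_q$. This gives
$$\|\nabla^2u\|_q+\|A\|_q\le C(\|\Delta u\|_q+\varepsilon).\tag{9}$$

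Put $\beta=\|W\|_2$. By (8) and (9), $\|A\|_2\le C(\beta+\varepsilon)$. Use the span of $\nu_1,\dots,\nu_k$ in the min–max principle. With (6), this gives
$$\sqrt{\lambda_k}+\|\nabla^\perp N\|_2\le C(\varepsilon+\delta\beta).\tag{10}$$
Since $W\in E$, we have $\|\nabla^\perp W\|_2\le\sqrt{\lambda_k}\,\beta$. Pair (8) with $d\pi(W)=(\langle W,N_a\rangle)_a$ and integrate by parts:
$$\begin{aligned}\tfrac12\beta^2&\le-\sum_a\int\big\langle du^a,d\langle W,N_a\rangle\big\rangle+C\varepsilon\beta\\&\le C\delta\big(\sqrt{\lambda_k}+\|\nabla^\perp N\|_2\big)\beta+C\varepsilon\beta\\&\le C\delta^2\beta^2+C\varepsilon\beta.\end{aligned}$$
For small $\delta$ it follows that $\beta\le C\varepsilon$. Then $\lambda_k\le C\varepsilon^2$ by (10).

An eigensection $U$ with eigenvalue at most $1$ satisfies $\Delta|U|\ge-|U|$ weakly, by Kato's inequality. Moser iteration with (2) gives $\|U\|_\infty\le C\|U\|_2$. Since $\dim E\le k$, we obtain $\|W\|_\infty\le C\varepsilon$.

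Now (8) and (5) give $|\Delta u|+|H|\le C\varepsilon$. Then (9) and (6) give $\|\nabla^2u\|_p+\|A\|_p+\|\omega\|_p\le C\varepsilon$. Finally, (3) applied to $|du|$ gives $\|du\|_\infty\le C\varepsilon$. ∎

Write $\operatorname{div}^\perp X=\operatorname{div}X+\omega\cdot X$ for the divergence of a normal-valued one-form.

**Lemma 9.** *On a solution the following hold.*

*(a) $\lambda_{k+1}\ge c$. In particular $\dim E=k$.*

*(b) If $Y$ is a smooth normal field, $\Delta^\perp Y=\operatorname{div}^\perp X+G$ and $q\in\{p/2,p\}$, then*
$$\|dY\|_q\le C(\|X\|_q+\|G\|_n+\varepsilon\|Y\|_2).$$

*(c) Every $U\in E$ satisfies*
$$\|\nabla^\perp U\|_p+\|U-\bar U\|_\infty+\|d\pi(U)-\bar U\|_\infty\le C\varepsilon|\bar U|.$$

*Proof.* (a) If $\bar Y=0$, then Hölder's inequality and (2) give
$$\|\omega Y\|_2\le\|\omega\|_p\|Y\|_{2p/(p-2)}\le C\varepsilon\|dY\|_2.$$
So $\|\nabla^\perp Y\|_2\ge\frac12\|dY\|_2\ge c\|Y\|_2$ on a subspace of codimension $k$. Apply the min–max principle.

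(b) In the frame $(\nu_a)$, the equation reads
$$\Delta Y=\operatorname{div}(X-\omega Y)+\omega\cdot(X-\nabla^\perp Y)+G.\tag{11}$$
Since $1/p+1/q\le1/n$, Lemma 7(a) gives
$$\|dY\|_q\le C\big(\|X\|_q+\|G\|_n+\varepsilon\|Y\|_\infty+\varepsilon\|dY\|_q\big).$$
By (3), $\|Y\|_\infty\le\|Y\|_2+C\|dY\|_q$. Absorb the terms in $\varepsilon\|dY\|_q$.

(c) Apply (b) with $X=0$ and $G=-\lambda_jU_j$ to an orthonormal eigenbasis $(U_j)$ of $E$. This gives $\|dU\|_p\le C\varepsilon\|U\|_2$ on $E$. By (3), $\|U-\bar U\|_\infty\le C\varepsilon\|U\|_2$, and so $\|U\|_2\le2|\bar U|$. The remaining bounds follow from $\|\omega\|_p\le C\varepsilon$ and $\langle\nu_a,N_b\rangle=\delta_{ab}+O(\varepsilon)$. ∎

By (c), the map $E\to\mathbb R^k$, $U\mapsto\bar U$, is an isomorphism with uniformly bounded inverse. So is its adjoint $\xi\mapsto Q(\xi^a\nu_a)$.

**Higher regularity.** In this paragraph constants may depend on all the smooth data. In the coordinates $\Theta$,
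$$d\pi(H)=S\,h^{ij}\nabla^F_{ij}u+\Phi(x,u,du),\qquad S_{ab}=\langle N_a,\partial_{z^b}\rangle=\delta_{ab}+O(\delta).\tag{12}$$
Here $S$, $h$ and $\Phi$ are smooth functions of the $1$-jet of $u$. By (5), the left side of (7) has the same form.

Proposition 8 and Lemma 9 bound $u$ in $W^{2,p}\subset C^{1,1/2}$, and bound the unit eigensections $U_j\in E$ in $W^{1,p}\subset C^{0,1/2}$. Schauder estimates for (7) then bound $u$ in $C^{2,1/2}$.

Suppose $u$ is bounded in $C^{l,1/2}$ with $l\ge2$. Then $\omega$ is bounded in $C^{l-2,1/2}$. Divergence-form Schauder estimates for (11) bound $U_j$ in $C^{l-1,1/2}$. Then (7) bounds $u$ in $C^{l+1,1/2}$. Thus, for a fixed chart and a fixed $F$, the solutions are bounded in every $C^l$, uniformly in $t$.

## 4. The linearised equation

Consider a smooth variation $\Sigma_s$ of a solution, whose velocity $V$ at $s=0$ is normal. Identify the normal bundles by $\nabla_s^\perp$-parallel transport, and write a dot for derivatives at $s=0$. We use the standard formulae [LL, Lemmas 3.1 and A.1]
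$$\dot h=-2\langle A,V\rangle,\qquad \dot H=\Delta^\perp V+\langle A_{ij},V\rangle A_{ij}+(R(V,e_i)e_i)^\perp,\tag{13}$$
$$\dot\nabla_i^\perp Y=\langle Y,A_{ij}\rangle\nabla_j^\perp V-\langle Y,\nabla_j^\perp V\rangle A_{ij}+(R(V,e_i)Y)^\perp,$$
where now $(e_i)$ is an orthonormal basis of $T\Sigma$. Put $\|V\|_*=\|V\|_\infty+\|\nabla^\perp V\|_p$, and use the analogous norm for functions. By Proposition 8,
$$\|\dot h\|_p+\|\dot\nabla^\perp\|_{p/2}\le C\|V\|_*.\tag{14}$$
By the spectral gap, $E_s$ and $Q_s$ depend smoothly on $s$.

**Lemma 10.** *If $W_s\in E_s$ depends smoothly on $s$, then*
$$\|(1-Q)\dot W\|_\infty\le C\|W_0\|_2\|V\|_*.$$

*Proof.* Let $(U_j)$ be an orthonormal eigenbasis of $E$, and put $U_j(s)=Q_sU_j$. Expanding $W_s$ in this basis, we see that it suffices to prove $\|Y\|_\infty\le C\|V\|_*$ for $Y=(1-Q)\dot U_j$.

There is a smooth matrix $L(s)$, with $L(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$, such that
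$$\int_{\Sigma_s}\langle\nabla^\perp U_j(s),\nabla^\perp\Psi\rangle=\sum_lL_{jl}(s)\int_{\Sigma_s}\langle U_l(s),\Psi\rangle$$
for every normal field $\Psi$. Differentiate this identity, keeping the normalising constant of the measure fixed. Collect the terms coming from $\dot L$ and $Q\dot U_j$ into a section $U'\in E$. The result is
$$\Delta^\perp Y+\lambda_jY=\operatorname{div}^\perp X+G+U',\tag{15}$$
where
$$|X|\le C\big(|\dot\nabla^\perp||U_j|+|\dot h||\nabla^\perp U_j|\big),\qquad |G|\le C\big(|\dot\nabla^\perp||\nabla^\perp U_j|+|\dot h||U_j|\big).$$
By (14), Lemma 9(c) and $n=p/3$, we have $\|X\|_{p/2}+\|G\|_n\le C\|V\|_*$.

The left side of (15) is orthogonal to $E$. Testing with $U'$ therefore gives $\|U'\|_\infty\le C\|U'\|_2\le C\|V\|_*$. Testing with $Y$ and using the spectral gap gives $\|Y\|_2\le C\|V\|_*$. Now (3) and Lemma 9(b) with $q=p/2$ give
$$\|Y\|_\infty\le C\|V\|_*+C\lambda_j\|Y\|_\infty.$$
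The last term can be absorbed because $\lambda_j\le C\varepsilon^2$. ∎

Near a solution, (7) is equivalent to the vanishing of
$$\mathcal F(t,u,\xi)=(1-t)\Delta_uu+t\,d\pi(H_u)-d\pi\big(Q_u(\xi^a\nu_a)\big)$$
for some $\xi\in\mathbb R^k$, which is then unique.

For each $l\ge3$, $\mathcal F$ is a smooth map into $C^{l-2,1/2}$ when $u\in C^{l,1/2}$. To see this, note that the coefficients of $\Delta_u^\perp$ are smooth functions of the $3$-jet of $u$. So $\Delta_u^\perp:C^{l-1,1/2}\to C^{l-3,1/2}$ depends smoothly on $u$. The projection $Q_u$ is the contour integral of the resolvent around a fixed circle passing through the spectral gap. Hence the nonlocal term of $\mathcal F$ is smooth even as a map into $C^{l-1,1/2}$.

By (12), $D_u\mathcal F$ is therefore a compact perturbation of $S\,h^{ij}\nabla^F_{ij}$, and so is Fredholm of index zero. Since the nonlocal term has one derivative to spare, Schauder theory shows that zeros of $\mathcal F$ are smooth. The same holds for elements of $\ker D_{(u,\xi)}\mathcal F$.

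**Lemma 11.** *Let $(\dot u,\dot\xi)\in\ker D_{(u,\xi)}\mathcal F$ at a solution, and let $\dot z$ be the $g_F$-mean of $\dot u$. Let $V$ be the normal part of $d\Theta(\dot u,0)$, and put $w=d\pi(V)$. Then*
$$\|w-\dot u\|_\infty+|\bar w-\dot z|\le C\varepsilon\|w\|_\infty.\tag{16}$$
*Moreover, there is a constant vector $\kappa$ such that*
$$\Delta w+t\mathcal Rw=\kappa+\operatorname{div}X+G,\qquad \|X\|_p+\|G\|_n\le C\varepsilon\|w\|_*.\tag{17}$$
*Consequently*
$$\|w-\bar w\|_*\le C\|\mathcal Rw\|_n+C\varepsilon\|w\|_*.\tag{18}$$

*Proof.* Put $J=d\Theta(\dot u,0)$. The slope is $O(\varepsilon)$, so $\dot u-w=d\pi(J^\top)=O(\varepsilon|\dot u|)$. The normalised measures of $h$ and $g_F$ differ by a factor $1+O(\varepsilon)$. This proves (16). The identity
$$dw^a=\langle\nabla^\perp V,N_a\rangle+\langle V,\nabla^\perp N_a\rangle\tag{19}$$
gives $\|V\|_*\le C\|w\|_*$.

Along $(u+s\dot u,\xi+s\dot\xi)$ we have $\mathcal F=O(s^2)$. This remains true after reparametrising the graphs so that the initial velocity is $V$. So for every function $\phi$, the derivative at $s=0$ of
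$$\int_{\Sigma_s}\Big(-(1-t)\langle d\pi^a,d\phi\rangle+\phi\,\langle tH-W,Z_a\rangle\Big)$$
vanishes. Here $W_s=Q_s((\xi+s\dot\xi)^a\nu_a)$, and we again keep the normalising constant fixed.

Put $b=\varepsilon+|A|$, so that $\|b\|_p\le C\varepsilon$. We compute the derivative term by term.

- The first term contributes $-(1-t)\langle dw^a,d\phi\rangle+O(b|V||d\phi|)$ to the integrand.
- Put $Y=tH-W$, so that $|Y|\le C\varepsilon$. Then
$$\partial_s\langle Y,Z_a\rangle=\langle t\dot H-\dot W,N_a\rangle-\langle Y,\nabla^\perp_{T_a}V\rangle+\langle Y,\bar\nabla_VZ_a\rangle.$$
The last two terms, and the term from the variation of the measure, are $O(\varepsilon|\nabla^\perp V|+\varepsilon|V|)$.
- We have $V=w^aZ_a+O(\varepsilon|V|)$ and $N_a=Z_a+O(\varepsilon)$, and $T\Sigma$ is $O(\varepsilon)$-close to $\ker d\pi$. So (13) and $|\mathrm{Rm}|\le K$ give
$$\langle\dot H,N_a\rangle=\langle\Delta^\perp V,N_a\rangle+(\mathcal Rw)^a+O((\varepsilon+b^2)|V|).$$
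- By (19),
$$\langle\Delta^\perp V,N_a\rangle=\Delta w^a-\operatorname{div}\langle V,\nabla^\perp N_a\rangle-\langle\nabla^\perp V,\nabla^\perp N_a\rangle.$$

Adding these and using $|\nabla^\perp N|\le Cb$, we obtain
$$\Delta w+t\mathcal Rw=d\pi(\dot W)+\operatorname{div}X+G,$$
where $|X|\le Cb|V|$ and $|G|\le C\big(b|\nabla^\perp V|+(\varepsilon+b^2)|V|\big)$. These $X$ and $G$ satisfy the bound in (17).

By Lemma 10, $\|(1-Q)\dot W\|_\infty\le C\varepsilon\|w\|_*$. By Lemma 9(c), $d\pi(Q\dot W)=\kappa+O(\varepsilon|\kappa|)$, where $\kappa$ is the mean of $Q\dot W$. Integrating the equation gives $|\kappa|\le C\|w\|_*$. So $d\pi(\dot W)-\kappa$ can be included in $G$, which proves (17).

Finally, (17) gives $\kappa=\int(t\mathcal Rw-G)$. Lemma 7(a) and (3) now give (18). ∎

## 5. Proof of the main theorem

Let $\sigma(F)$ be the first positive eigenvalue of the Laplacian of $F$. By (2), $\sigma(F)\ge c$. The next result needs only a one-sided bound on $\mathcal R$, which will matter in §7.

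**Proposition 12.** *Suppose $\mathcal R\le\frac12\sigma(F)$ as quadratic forms, and $\varepsilon\le\varepsilon_0(n,K,D)$. For each $z\in\bar B_2$ there is exactly one QPMC graph $u_z$ over $F$ with centre $z$. The map $(z,x)\mapsto u_z(x)$ is smooth.*

*Proof.* We first show that, at every solution, the derivative of
$$(u,\xi)\mapsto\big(\mathcal F(t,u,\xi),\ \text{centre of }u\big)$$
is invertible. It is Fredholm of index zero, so it suffices to prove injectivity.

Take a kernel element, with $w$ as in Lemma 11. Here $\dot z=0$, so $|\bar w|\le C\varepsilon\|w\|_*$. Testing (17) with $w-\bar w$ gives
$$\|dw\|_2^2\le\tfrac12\sigma(F)\|w-\bar w\|_2^2+C\varepsilon\|w\|_*^2\le\tfrac34\|dw\|_2^2+C\varepsilon\|w\|_*^2.$$
Hence $\|w\|_2\le C\sqrt\varepsilon\,\|w\|_*$. By (18) and interpolation,
$$\|w\|_*\le C\|w\|_n\le C\|w\|_\infty^{1-2/n}\|w\|_2^{2/n}\le C\varepsilon^{1/n}\|w\|_*.$$
So $w=0$, and $\dot u=0$ by (16). The equation then gives $Q(\dot\xi^a\nu_a)=0$, so $\dot\xi=0$.

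Let $\mathcal M$ be the set of solutions $(t,u,\xi)$ with centre in $\bar B_2$, with the $C^{3,1/2}$ topology on $u$. We claim that $\mathcal M$ is compact. By §3, every sequence in $\mathcal M$ has a smoothly convergent subsequence. By Proposition 8, the limit has slope $O(\varepsilon)<\delta$ and takes values in $B_3$. The uniform spectral gap passes to the limit. So the projections $Q$ converge, and the limit is a solution.

By the implicit function theorem, the map $\mathcal M\to[0,1]\times\bar B_2$ that records $t$ and the centre is a local homeomorphism. By compactness, the number of preimages is finite and constant.

We count preimages at $t=0$, where the equation is $\Delta u=d\pi(W)$. Integrating and using Lemma 9(c) gives $W=0$, so $u$ is constant. Conversely, every constant is a solution. So there is exactly one preimage, and the case $t=1$ gives existence and uniqueness.

Smooth dependence on $z$ follows from the implicit function theorem in each $C^{l,1/2}$. ∎

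**Proof of Theorem 3(a).** For small $\varepsilon_0$, Proposition 12 applies to $F=F_0$. Differentiate $u_z$ in a direction $\dot z$. Since $|\mathcal R|\le\varepsilon_0$, (18) gives $\|w-\bar w\|_*\le C\varepsilon_0|\bar w|$. Then (16) gives
$$|D_zu_z(x)-I|\le C\varepsilon_0\le\tfrac12.$$
Also $|u_z-z|\le C\varepsilon$. So for each $x$, the map $z\mapsto u_z(x)$ is a diffeomorphism of the convex set $B_2$ onto an open set. This set contains $B_1$, by the contraction principle.

Thus $(z,x)\mapsto\Theta(u_z(x),x)$ is the required diffeomorphism. The maps $su_z$, $0\le s\le1$, give the isotopy. Proposition 8 and (1) give all the estimates except the pointwise bound on $A$.

For that bound, use the local graphs $v$ of §2.2. As in (12), they satisfy $h^{ij}\partial_{ij}v=\Phi'$. Here $\Phi'$ is a smooth function of $Dv$, of $d\pi(H)$, and of the values of $g$, $\partial g$ and $\partial\pi$ in the coordinates $\Xi_x$.

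The right side is bounded, and $h^{ij}$ is close to $\delta^{ij}$ by (4). The interior $W^{2,p}$ estimate [GT, Chapter 9] therefore bounds $v$ in $C^{1,1/2}(\mathbb D_{\rho/2})$. By Lemma 9(c), (6) and (3), $d\pi(H)$ is uniformly bounded in $C^{0,1/2}$. Schauder estimates now bound $v$ in $C^{2,1/2}(\mathbb D_{\rho/4})$.

So $|A|$ is $\frac12$-Hölder with constant $C(n,K,D)$. Averaging over balls of radius $\varepsilon$ and using $m/p<1/2$,
$$\sup|A|\le C\varepsilon^{1/2}+C\varepsilon^{-m/p}\|A\|_p\le C\sqrt\varepsilon.\qquad∎$$

**Proof of Theorem 3(b).** By (1) and the slope bound, the projection $\Sigma\to F_0$ defined by $\Theta$ is a local diffeomorphism. It is therefore a finite covering. Let $F$ be $\Sigma$ with the pulled-back metric, so that $\operatorname{diam}F\le2D$. If $\delta D<1$, then $\Sigma$ is a graph over $F$ with some centre $z\in B_2$.

Lift $\Sigma_z$ to a graph over $F$. The lift also has centre $z$, and we claim that it has QPMC. Normalised norms are unchanged by lifting, so $\|\omega\|_p\le C\varepsilon$ on the lift. The proof of Lemma 9(a) then gives $\lambda_{k+1}\ge c$ there. The $k$ lifted eigensections have eigenvalues at most $C\varepsilon^2<c$, so they span $E$ on the lift. This proves the claim.

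Proposition 12, applied to $F$, shows that the two graphs agree. Hence $\Sigma=\Sigma_z$. ∎

## 6. Consequences

**Proof of Theorem 1.** Put $r=4\max(1,\operatorname{diam}F)$. For each $z_0$, the map $\pi=(z-z_0)/r$ defines an $(\varepsilon,K)$-chart for $r^{-2}g$. Here $K$ is controlled by the given bounds, and
$$\varepsilon\le C\|g-g_0\|_{C^1},\qquad|\mathcal R|\le C\|g-g_0\|_{C^2}.$$
Apply Theorem 3 with $D=2$.

Each leaf has slope $O(\varepsilon)$, so its projection to $F$ is a covering. The leaf is isotopic to a slice, so this covering is a homotopy equivalence, hence a diffeomorphism. Thus each leaf is the graph of a map with $|du|\le C\varepsilon$.

Conversely, choose $\delta_*$ so that graphs with $|du|\le\delta_*$ have slope less than $\delta$ and rescaled diameter at most $2$. Then choose $\varepsilon_*$ so that $C\varepsilon\le\delta_*$. By Theorem 3(b), every such QPMC graph meeting $\pi^{-1}(B_1)$ is a leaf. Since $z_0$ is arbitrary, this proves the first part.

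For the last estimate, put $e=\|g-g_0\|_{C^{\ell-1,\gamma}}\le1$ and write (12) in the product coordinates. There $\Phi$ is linear in $\nabla^g-\nabla^{g_0}$, with coefficients depending smoothly on $g$ and $du$. Also $H=\sum_jc_jU_j$ with $|c_j|\le Ce$.

Run the bootstrap of §3 in these coordinates, using the exponent $\min(\gamma,1/2)$ in the first step and $\gamma$ afterwards. It bounds $u-\bar u$ in $C^{\ell,\gamma}$ and $U_j$ in $C^{\ell-1,\gamma}$ by a constant depending on $F,k,\ell,\gamma$. So (12) gives $\|h^{ij}\nabla^F_{ij}u\|_{C^{\ell-2,\gamma}}\le Ce$. Since $|u-\bar u|\le Ce$, the linear Schauder estimate finishes the proof. ∎

**Proof of Theorem 4.** Take the constants of Theorem 3 with $D=2$. Put $\delta_1=\delta/(8n)$, and choose $\varepsilon_1\le\min(\varepsilon_0,\delta_1)$ with $2C\sqrt{\varepsilon_1}\le\delta_1$. Then the leaves of a chart at scale $r$ are $r$-small.

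Conversely, rescale to $r=1$, and let $\Sigma$ be a $1$-small QPMC submanifold meeting $\pi^{-1}(B_1)$. By properness and the diameter bound, $\Sigma\subset\pi^{-1}(\bar B_{7/2})$. By (5), $|\nabla^2(\pi^a|_\Sigma)|\le2|A|+\varepsilon_1$. The gradient of $\pi^a|_\Sigma$ vanishes at a maximum point. Integrating from there shows that the slope is at most $4\sqrt k\,\delta_1<\delta$. So $\Sigma$ is a leaf by Theorem 3(b). This proves existence and uniqueness.

Suppose two of the submanifolds, $\Sigma$ and $\Sigma'$, come from scales $r\le r'$ and intersect. Then $\Sigma'$ is a leaf of a chart $\pi'$ at scale $r'$, and $|\pi'|<1$ on $\Sigma'$. Since $\Sigma$ is $r'$-small, it is a leaf of the same chart. So $\Sigma=\Sigma'$.

In each chart, the leaves meeting $\pi^{-1}(B_{1/2})$ form an open set diffeomorphic to $O\times F_0$, with $O\subset\mathbb R^k$ open. The leaves are compact, so each has arbitrarily small saturated product neighbourhoods. Hence the leaf space is a Hausdorff smooth manifold, and the quotient map is a proper submersion. Finally, the definitions are invariant under isometries. ∎

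**Proof of Corollary 5.** (a) Write $o(1)$ for quantities that tend to zero with $\eta$, for fixed $n$ and $K$. We use the harmonic almost splitting maps of Cheeger and Colding ([CC, §6]; see also [Ch, Chapter 9]). The Ricci and Gromov–Hausdorff hypotheses give a harmonic map $\pi:B(x,20)\to\mathbb R^k$ with $\pi(x)=0$ and the following two properties:

- $\pi$ is uniformly $o(1)$-close to the $\mathbb R^k$-component of the Gromov–Hausdorff approximation;
- the function $\sum_{a,b}|\langle Z_a,Z_b\rangle-\delta_{ab}|+|\bar\nabla^2\pi|^2$ has mean $o(1)$.

Schauder estimates in the parametrisations (H) bound $\pi$ in $C^{2,1/2}$ on $B(x,15)$. So the function in the second property is uniformly Hölder there. By Bishop–Gromov, it is $o(1)$ pointwise on $B(x,12)$.

If $|\mathrm{Rm}|\le\eta$, then $\mathcal R=o(1)$. If instead $|\bar\nabla\mathrm{Rm}|\le K$, then (H) and Schauder estimates bound $\bar\nabla^2\pi$ in $C^{1,1/2}$. Interpolation gives $\bar\nabla^3\pi=o(1)$ on $B(x,10)$, and the Ricci identity again gives $\mathcal R=o(1)$.

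Let $\Omega=\{y\in B(x,10):|\pi(y)|<4\}$. The first property gives $\Omega\subset B(x,5)$, so $\pi:\Omega\to B_4$ is proper. Any two points of $F_0$ are joined by a geodesic of length at most $\frac12+o(1)$, which lies in $\Omega$. Project this geodesic to $F_0$ using $\Theta$, whose construction did not use connectedness or the diameter bound. By (1), $F_0$ is connected and has diameter at most $1$. So $\pi$ is an $(o(1),K)$-chart with $\mathcal R=o(1)$.

(b) Fix a small $\eta$ and put $r=\Lambda d$. Choose $\Lambda$ large and then $d_0$ small. Then $(M,r^{-2}g)$ satisfies the hypotheses of (a) at every point, with $X$ a point and $|\mathrm{Rm}|\le\eta$. Theorem 4 gives the fibration.

Each fibre is diffeomorphic to some $F_0$. This has diameter at most $1$, and has sectional curvature $o(1)$ by the Gauss equation. By the almost flat manifold theorem [Gr, Ru], it is an infranilmanifold. ∎

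## 7. Sharpness

**Proof of Theorem 2.** By scaling, assume $\operatorname{diam}F\le1$. Write $\sigma=\sigma(F)$. Integrals over $F$ are normalised. We construct metrics for which the graphs of Proposition 12 exist and are unique, but cross.

*Step 1: a potential.* We find a smooth function $P\ge-\sigma/3$ on $F$ such that the solution of
$$-\Delta f+Pf=\text{constant},\qquad\int f=1\tag{20}$$
changes sign.

For any such $P$, the form $I(f)=\int(|df|^2+Pf^2)$ is coercive on functions of mean zero. So (20) has a unique solution, which minimises $I$ subject to $\int f=1$. The constant in (20) equals $I(f)$.

There is a smooth $\phi$ with mean one, vanishing on some small ball, such that
$$\int\Big(|d\phi|^2-\frac\sigma3\phi^2\Big)=-c_0<0.$$
For $m\ge2$ this holds because points have zero capacity. For $m=1$ it holds because the first Dirichlet eigenvalue of the punctured circle is $\sigma/4$.

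Let $\theta\ge0$ be a nonzero smooth function supported in that ball. Put $P=-\sigma/3+\beta\theta$ with $\beta>0$. Then $I(f)\le I(\phi)=-c_0$ for every $\beta$.

Suppose $f\ge0$. Test (20) with $\theta^3$, and use $\Delta(\theta^3)+\frac\sigma3\theta^3\le C\theta$. This gives
$$-c_0\int\theta^3\ \ge\ \int f\,(\beta\theta^4-C\theta)\ \ge\ \min_{s\ge0}(\beta s^4-Cs)=-C'\beta^{-1/3},$$
with $C$ and $C'$ independent of $\beta$. This is false for large $\beta$. Fix such a $\beta$. Then $f$ changes sign.

*Step 2: the metrics.* Let $\chi:\mathbb R^k\to[0,1]$ be smooth, radial, compactly supported, and equal to $1$ near $0$. For small $\eta>0$, put
$$\psi(z)=\chi(z)\,\eta\Big(\sqrt{\eta^2+(z^1)^2}-\eta\Big),\qquad g_\eta=dz^2+e^{2\psi(z)P(x)/m}g_F.$$
Then $|\psi|+|D\psi|=O(\eta)$, and
$$D^2\psi=\chi\,\big(1+(z^1/\eta)^2\big)^{-3/2}\,\mathbf e_1\otimes\mathbf e_1+O(\eta),$$
where $\mathbf e_1$ is the first coordinate vector. So $g_\eta-g_0$ is bounded in $C^2$ and is $O(\eta)$ in $C^1$. By interpolation, it tends to zero in $C^{1,\alpha}$ for every $\alpha<1$.

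The map $\pi=z$ is an $(O(\eta),K)$-chart with $K$ independent of $\eta$, and $\Theta$ is the identity. The lines in $\mathbb R^k\times\{x\}$ are geodesics. Along them, a fixed vector $v\in T_xF$ is a Jacobi field, and $e^{-\psi P/m}v$ is parallel. Hence
$$\mathcal R=-P\,D^2\psi-\frac{P^2}{m}\,D\psi\otimes D\psi\le\frac\sigma3+O(\eta).$$
So for small $\eta$, Proposition 12 applies with $D=2$ and a fixed $\delta\le1$. It gives the QPMC graphs $u_z$.

*Step 3: two of these graphs meet.* The slice $z=0$ is totally geodesic, so $u_0=0$. Along it the fields $\partial_{z^a}$ are parallel and span $E$. Also $\mathcal R=-P\,\mathbf e_1\otimes\mathbf e_1$ there.

The reflections in $z^2,\dots,z^k$ are isometries. By uniqueness, $u_{s\mathbf e_1}=v_s\mathbf e_1$ for a scalar function $v_s$ with mean $s$.

Since $H_0=0$ and $H_s\in E_s$, we have $\dot H\in E_0$. By (13), $\dot v$ solves (20), so $\dot v=f$. Therefore $v_s$ changes sign for small $s>0$, and so vanishes somewhere. The distinct graphs $u_0$ and $u_{s\mathbf e_1}$ intersect.

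*Step 4: there is no foliation.* Put $\delta'=\delta/4$. Suppose there is a continuous foliation by QPMC graphs with $|du|\le\delta'$. These graphs have slope less than $\delta$. Fix $x_0\in F$, and let $\hat u_y$ be the leaf with $\hat u_y(x_0)=y$.

The map $y\mapsto\hat u_y$ is continuous in the uniform norm. Indeed, if $y_j\to y$, then the maps $\hat u_{y_j}$ subconverge uniformly by Arzelà–Ascoli. In a foliation box, a small connected piece of the limit graph is a limit of subsets of plaques, so it lies in a plaque. Hence the limit graph lies in one leaf, and it must be $\hat u_y$.

So the map sending $y$ to the centre of $\hat u_y$ is continuous. It moves points by at most $\delta'$, so it is surjective by Brouwer's theorem. By Proposition 12, the leaves with centres $0$ and $s\mathbf e_1$ are $u_0$ and $u_{s\mathbf e_1}$. This contradicts Step 3. Taking $\eta=\eta_j\to0$ proves the theorem. ∎

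**The slope bound is necessary.** In the flat product $\mathbb R^2\times S^1$, consider the closed helix
$$t\mapsto(a\cos t,\ a\sin t,\ t).$$
It is a graph over $S^1$. Its length is $L=2\pi\sqrt{1+a^2}$, its curvature is $a/(1+a^2)$, and its torsion is $\tau_a=1/(1+a^2)$.

The Frenet frame identifies the normal spaces with $\mathbb C$, and then $\nabla^\perp=\partial_s+i\tau_a$. The eigenvalues of $-\Delta^\perp$ are $(\tau_a+2\pi j/L)^2$ for $j\in\mathbb Z$. Each $j$ contributes two real dimensions, and $H$ belongs to the mode $j=0$.

That mode is strictly the lowest when $\tau_a<\pi/L$, that is, when $a>\sqrt3$. All these helices therefore have QPMC. So even the exact product contains QPMC graphs that are not slices, and their curvature can be arbitrarily small.

## References

- [Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).
- [Ch] J. Cheeger, *Degeneration of Riemannian metrics under Ricci curvature bounds*, Lezioni Fermiane, Pisa, 2001.
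- [CC] J. Cheeger and T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).
- [CFG] J. Cheeger, K. Fukaya and M. Gromov, *Nilpotent structures and invariant metrics on collapsed manifolds*, J. Amer. Math. Soc. 5 (1992).
- [Fu] K. Fukaya, *Collapsing Riemannian manifolds to ones of lower dimensions*, J. Differential Geom. 25 (1987).
- [GT] D. Gilbarg and N. Trudinger, *Elliptic partial differential equations of second order*, Springer, 2001.
- [Gr] M. Gromov, *Almost flat manifolds*, J. Differential Geom. 13 (1978).
- [HK] P. Hajłasz and P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000).
- [Ha] R. Hamilton, *Four-manifolds with positive isotropic curvature*, Comm. Anal. Geom. 5 (1997).
- [HH] E. Hebey and M. Herzlich, *Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds*, Rend. Mat. Appl. 17 (1997).
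- [JK] J. Jost and H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982).
- [LL] J. Lagacé and S. Lynch, *Canonical foliation of bubblesheets*, arXiv:2411.14340 (2024).
- [NT] A. Neves and G. Tian, *Existence and uniqueness of constant mean curvature foliation of asymptotically hyperbolic 3-manifolds*, Geom. Funct. Anal. 19 (2009).
- [Ru] E. Ruh, *Almost flat manifolds*, J. Differential Geom. 17 (1982).
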